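\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathsf D}
\newcommand{\VV}{\mathsf V}
\newcommand{\jj}{\mathbf j}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\title{The local central limit theorem for spin systems\\ with extensive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the integral central limit theorem implies the local one for discrete bounded spins whenever the interaction has bounded body order and the energy and the variance are at most proportional to the volume. Neither growth condition can be relaxed. We also obtain the implication, at all temperatures, for absolutely summable many-body potentials, for unbounded superstable spins, and for general additive observables.
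\end{abstract}

\section{Introduction}

Comparing statistical ensembles requires a local central limit theorem, whereas correlation inequalities and mixing estimates usually give only the integral one. Dobrushin and Tirozzi \cite{DT} showed how to pass from the integral to the local statement for finite range interactions. Campanino, Capocaccia and Tirozzi \cite{CCT} allowed pair potentials with $\sum_x|J(x)|^{1/2}<\infty$, and Endo and Margarint \cite{EM} treated absolutely summable pair potentials at high temperature.

Procacci and Scoppola \cite{PS} removed the restriction on the temperature for finitely many spin values. The most general result known to us is due to Endo, Fern\'andez, Margarint and Nguyen \cite{EFMN}. It concerns absolutely summable pair potentials and real spins, and it holds at all temperatures for bounded spins but only at high temperature for unbounded ones. These results on long range potentials rest on cluster expansions, and they assume that the variance is asymptotically proportional to the volume.

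In this paper we show that, for interactions of bounded body order, summability can be replaced by the bound $|H_\La|\le J|\La|$ on the total energy. Any absolutely summable, translation invariant many-body potential may be added, and the variance may grow faster than the volume if the integral theorem holds at a matching rate (Theorem \ref{t1}). We remove the high temperature assumption of \cite{EFMN} and bound the local error sharply in terms of the integral one (Theorem \ref{t2}). We then treat vector observables of infinite range, such as the pair formed by magnetization and energy (Theorem \ref{t3}). Proposition \ref{sharp} shows that the hypotheses on the energy and on the variance are optimal.

We use no expansion. The first tool is the coupling of Edwards and Sokal \cite{ES}, from which we keep only the isolated sites; the same coupling gives the Berry--Esseen bounds for ferromagnets in \cite{LSXX}. The second is a weighted form of Ginibre's inequality between consecutive canonical partition functions \cite{Gi} (see also \cite[Appendix B]{LPRS}), with weights that make bounds on individual local fields unnecessary. Local theorems have long been deduced from an independent summand \cite{McD,PP}, from convexity properties \cite{Be}, or from smoothness estimates \cite{RR}, and we follow these ideas in Section 3.

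We do not prove the integral theorem for any new model. Nor do we settle the local theorem for nearest neighbor ferromagnets at the critical point; Proposition \ref{sharp} shows that summability and the integral theorem alone cannot do so.

\section{The model}

Let $\La_n$ be finite sets with $N=|\La_n|\to\infty$. The spins take values in a space $I$ with a fixed probability measure $\nu$. The Gibbs measure is
\[
\PP_n(ds)=Z_n^{-1}e^{-H_n(s)}\nu^{\La_n}(ds),\qquad H_n=\sum_{\emptyset\ne A\subset\La_n}\Phi_A ,
\]
where $\Phi_A$ is a real measurable function of $s_A=(s_x)_{x\in A}$. The terms $\Phi_A$ may depend on $n$, and they include the inverse temperature and the boundary condition.

\begin{definition}
$H_n$ is \emph{extensive} if there are constants $p\ge1$ and $J$ such that $\Phi_A=0$ for $|A|>p$ and $\sup_s|H_n(s)|\le JN$.
\end{definition}

The model of \cite{PS} is extensive. So is $\sum J_{xy}s_xs_y$, for bounded spins and free boundary condition, whenever $(J_{xy})$ is a bounded operator on $\ell^2(\Z^d)$. So are, almost surely, the Sherrington--Kirkpatrick and $p$-spin Hamiltonians.

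\begin{definition}
$H_n$ is \emph{summable} if $|\Phi_A|\le J_A$, where, for a constant $J$ and a sequence $1/N\le\eta_n\to0$,
\begin{equation}\label{sum}
\sum_xJ_{\{x\}}\le JN,\qquad \max_x\sum_{A\ni x,\,|A|\ge2}J_A\le J,\qquad \max_x\sum_{A\ni x,\,|A|\ge2}|A|J_A\le\eta_nN .
\end{equation}
\end{definition}

For bounded body order the last condition follows from the second, with $\eta_n=O(1/N)$. A translation invariant potential on $\Z^d$ with $\sum_{A\ni0}\|\Phi_A\|_\infty<\infty$ is summable for every boundary condition. Indeed, after grouping the terms according to $A\cap\La_n$, the last sum in \eqref{sum} is at most $\sum_{A\ni0}\min(|A|,N)\|\Phi_A\|_\infty=o(N)$. Note that \eqref{sum} gives
\begin{equation}\label{sum2}
\sum_A|A|J_A\le2JN,\qquad\sum_A|A|^2J_A\le(J+1)\eta_nN^2 .
\end{equation}

\begin{definition}
$H_n$ is \emph{superstable} if there are a measurable $w:I\to[1,\infty)$ and $c_0>0$, independent of $n$, and numbers $J_A$ satisfying \eqref{sum}, such that
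\[
|\Phi_A(s)|\le\frac{J_A}{|A|}\sum_{x\in A}w(s_x),\qquad H_n(s)\ge c_0\sum_xw(s_x)-JN .
\]
\end{definition}

Summable Hamiltonians are superstable, with $w=1$ and a larger $J$. The definition also covers the usual unbounded models, including those of \cite{EFMN}, whose energy relative to Lebesgue or counting measure is
\[
\sum_xV(s_x)-\sum_{\{x,y\}}J_{xy}s_xs_y-\sum_xh_xs_x .
\]
Suppose that $\sup_x\sum_y|J_{xy}|<\infty$, that $\sum_xh_x^2=O(N)$, and that in every finite volume the first two terms together are at least $\sum_x(\alpha s_x^2-\alpha')$ with $\alpha>0$. Take $\nu\propto e^{-\alpha s^2/4}$ and $w(s)=1+s^2+|V(s)|$. Then $H_n\ge\frac\alpha2\sum s_x^2-CN$ and $H_n\ge\sum|V(s_x)|-C\sum s_x^2-CN$. A convex combination of these bounds gives superstability, with no smallness assumption.

For real spins let $S_n=\sum_xs_x$, with mean $b_n$ and variance $D_n$. Let $P_n$ be its density with respect to counting measure on $\Z$ or Lebesgue measure on $\R$, as appropriate. Let $g_n$ be the normal density with the same mean and variance, and put
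\[
\Delta_n=\sup_y\Big|\PP_n(S_n\le y)-\int_{-\infty}^yg_n\Big|,\qquad
\LL_n=\sqrt{D_n}\,\|P_n-g_n\|_\infty,\qquad
\theta_n=\Delta_n\sqrt{D_n/N}.
\]
The norm is the supremum over $\Z$ or the essential supremum over $\R$.

\begin{definition}
The \emph{integral} central limit theorem holds if $\Delta_n\to0$, and the \emph{local} one holds if $\LL_n\to0$.
\end{definition}

When $D_n\to\infty$, the local theorem implies the integral one by Scheff\'e's lemma. The definitions in \cite{PS,EFMN} also require $D_n/N$ to have a positive finite limit, in which case $\Delta_n\to0$ is the same as $\theta_n\to0$.

Throughout, $n$ is large and $c,C$ denote positive constants independent of $n$. The proofs also apply to mixtures of measures that satisfy the hypotheses with common constants, and hence to infinite volume Gibbs states of summable potentials.

\begin{theorem}\label{t1}
Let $I$ be a finite interval of $\Z$ with $|I|\ge2$, let $\nu$ be uniform, and let $H_n$ be the sum of an extensive and a summable Hamiltonian. Then $D_n\ge cN$, and $\theta_n\to0$ implies $\LL_n\to0$. In particular, if $D_n=O(N)$, the integral and local central limit theorems are equivalent.
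\end{theorem}

\begin{theorem}\label{t2}
Let $\nu$ have finite variance, and suppose that it either lives on $\Z$ with maximal span $1$ or has a bounded density on $\R$. If $H_n$ is superstable, then $D_n\ge cN$ and
\[
\LL_n\le C\Big(\theta_n\sqrt{\log(2+1/\theta_n)}+\eta_n\Big).
\]
\end{theorem}

For instance, $\Delta_n=O(N^{-1/2})$ for zero field summable Ising ferromagnets with free boundary condition and finite susceptibility \cite{LSXX}. Hence $\LL_n=O(\sqrt{\log N/N})$ for these models.

We turn to general observables. Let $\La_n=[-n,n]^d\cap\Z^d$, let $I$ be a compact metric space, and let $\nu$ have full support. Let $\Psi_A:I^A\to\R^q$ be a translation invariant family of continuous functions with $\sum_{A\ni0}\|\Psi_A\|_\infty<\infty$. An \emph{increment} is a vector $\sum_{A\ni0}(\Psi_A(\sigma')-\Psi_A(\sigma))$, where $\sigma,\sigma'\in I^{\Z^d}$ agree outside the origin. Let $G$ be the closed group generated by the increments. Replacing $\R^q$ by a subspace, we assume that $G$ spans $\R^q$. We normalize its Haar measure $m_G$ so that the measure of a large ball is asymptotic to its volume.

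Fix $\omega\in I^{\Z^d}$, write $s\omega$ for $s$ extended by $\omega$ outside $\La_n$, and set
\[
U_n(s)=\sum_{A\cap\La_n\ne\emptyset}\big(\Psi_A(s\omega)-\Psi_A(\omega)\big).
\]
Changing one spin at a time shows that $U_n\in G$.

\begin{theorem}\label{t3}
Let $H_n$ be summable, and suppose that $(U_n-a_n)/\sqrt N$ converges in law for some $a_n\in\R^q$. Then the limit has a bounded continuous density $\rho$, and for every $f\in C_c(G)$
\[
\lim_{n\to\infty}\,\sup_{y\in G}\Big|N^{q/2}\,\EE_nf(U_n-y)-\rho\Big(\frac{y-a_n}{\sqrt N}\Big)\int f\,dm_G\Big|=0 .
\]
\end{theorem}

No aperiodicity or nondegeneracy is assumed here, and the limit need not be Gaussian.

\begin{proposition}\label{sharp}
Let $I=\{0,1\}$ with $\nu$ uniform, and let $K_n\to\infty$ be arbitrary. In each of the following cases there is a sequence $H_n$ with $\Delta_n\to0$ and $\LL_n\not\to0$.
\begin{itemize}
\item[\rm(i)] $H_n$ has only one- and two-body terms, $|H_n|\le K_nN$, and $D_n/N$ has a positive finite limit.
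\item[\rm(ii)] $H_n$ is a single $N$-body term bounded by $1$, and $D_n=N/4$.
\item[\rm(iii)] $H_n$ is a summable ferromagnetic pair Hamiltonian with $J=2$, and $D_n\le K_nN$. Moreover, given $a\in(0,1]$ and $\eps=e^{-\pi^2/(2a^2)}$, one can arrange that $\limsup\theta_n\le a\eps$ and $\liminf\LL_n\ge\eps/2$.
\end{itemize}
\end{proposition}

By (i), the bound $JN$ on the energy cannot be weakened. By (ii), neither the bound on the body order nor the condition $\eta_n\to0$ can be dropped. By (iii), neither $D_n=O(N)$ nor $\theta_n\to0$ can be relaxed. Letting $a\to0$ in (iii) also shows that the order $\theta\sqrt{\log(1/\theta)}$ in Theorem \ref{t2} is optimal.

\section{Preliminaries}

We first isolate a positive fraction of the sites from a summable interaction. It is essential that the estimate (ii) below holds for every configuration.

\begin{lemma}\label{free}
Let $X$ be a set of $L$ sites, $\mu_0$ a probability measure on its configurations, and $\mu\propto e^{-\sum_A\Phi_A}\mu_0$. Suppose that $\sup\Phi_A-\inf\Phi_A\le o_A$, with $\sum_A|A|o_A\le BL$ and $\sum_A|A|^2o_A\le\eta L^2$. Then $s\sim\mu$ can be coupled with a random set $F\subset X$ so that:
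\begin{itemize}
\item[\rm(i)] given $F$ and $s_{X\setminus F}$, the law of $s_F$ is its conditional law under $\mu_0$;
\item[\rm(ii)] $\PP(|F|<e^{-B}L/2\mid s)\le4e^{2B}\eta$ for every $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $s$, declare each set $A$ closed, independently, with probability $e^{\Phi_A(s)-\sup\Phi_A}$, and open otherwise. Let $F$ consist of the sites lying in no open set. The joint weight relative to $\mu_0$ is
\[
\prod_{A\text{ closed}}e^{-\sup\Phi_A}\prod_{A\text{ open}}\big(e^{-\Phi_A(s)}-e^{-\sup\Phi_A}\big).
\]
It does not depend on $s_F$, which proves (i).

Given $s$, the set $F$ stochastically contains the set $F_0$ obtained by closing each $A$ with probability $e^{-o_A}$. By Jensen's inequality, $\EE|F_0|=\sum_x\exp(-\sum_{A\ni x}o_A)\ge e^{-B}L$. The covariance of the events $x\in F_0$ and $y\in F_0$ is
\[
\PP(x,y\in F_0)\Big(1-\exp\Big(-\sum_{A\ni x,y}o_A\Big)\Big)\le\sum_{A\ni x,y}o_A .
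\]
Hence $\operatorname{Var}|F_0|\le\eta L^2$, and Chebyshev's inequality gives (ii).
\end{proof}

The three theorems follow from the three parts of the next lemma, none of which assumes a limit theorem.

\begin{lemma}\label{key}
\begin{itemize}
\item[\rm(a)] In the setting of Theorem \ref{t1}, for all integers $k$ and $1\le m\le\sqrt N$,
\[
(2-C\eta_n-Cm^2/N)\,P_n(k)\le P_n(k-m)+P_n(k+m)+e^{-cN}.
\]
\item[\rm(b)] In the setting of Theorem \ref{t2}, there are $\kappa>0$ and a fixed probability measure $\bar\nu$, satisfying the same assumptions as $\nu$, such that
\[
P_n=\bar\nu^{*M}*\lambda_n+R_n,\qquad 0\le R_n\le C\eta_nP_n+e^{-N}D_n^{-1/2}.
\]
Here $M=\lfloor\kappa N\rfloor$, and $\lambda_n$ is a positive measure with mass in $[1/2,1]$.
\item[\rm(c)] In the setting of Theorem \ref{t3}, let $0\le f\in C_c(G)$ with $\int f\,dm_G=1$, and put $p_n(y)=N^{q/2}\EE_nf(U_n-y)$. For every $\eps>0$ there is $\delta>0$ such that, for large $n$,
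\[
p_n(y)\le(1+\eps)p_n(y')+\eps\qquad\text{whenever }y,y'\in G,\ |y-y'|\le\delta\sqrt N .
\]
\end{itemize}
\end{lemma}

We omit the index $n$ when convenient.

\begin{proof}[Proof of Theorem \ref{t1}]
Fix a small $\delta>0$ and let $M=\lfloor\delta\sqrt N\rfloor$. By part (a), for large $n$,
\begin{equation}\label{mid}
(2-C\delta)P(k)\le P(k-m)+P(k+m)+e^{-cN},\qquad1\le m\le M .
\end{equation}
Averaging over $m$ gives $\max P\le C/M$. Using this for one fixed $\delta$, Chebyshev's inequality gives $D\ge cN$.

Now let $\theta_n\to0$. Since $|g'|\le C/D$, for large $n$ we have, uniformly in $k$,
\begin{equation}\label{avg}
\frac1M\sum_{m=1}^MP(k\pm m)=g(k)+O\Big(\frac\Delta M+\frac MD\Big)=g(k)+O\Big(\frac\delta{\sqrt D}\Big).
\end{equation}
The term $e^{-cN}$ is negligible because $D\le CN^2$. Thus averaging \eqref{mid} gives $P\le g+C\delta/\sqrt D$ everywhere. Next apply \eqref{mid} at $k+m$, and use this upper bound at $k+2m$:
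\[
P(k)\ge(2-C\delta)P(k+m)-g(k)-C\delta/\sqrt D .
\]
Averaging over $m$ and using \eqref{avg} gives $P\ge g-C\delta/\sqrt D$. Hence $\limsup\LL_n\le C\delta$, with $C$ independent of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Write $u=\bar\nu^{*M}$ and $Q=u*\lambda$. Since $Q\le P$, we have $D\ge\frac12M\operatorname{Var}\bar\nu\ge cN$.

Fix a Schwartz function $k$ whose Fourier transform $\hat k$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $1\le\ell\le\sqrt N$ put $T=\ell/\sqrt N$ and $k_T(y)=Tk(Ty)$. In convolutions we identify densities with the corresponding measures on $\R$. We bound the four terms of
\[
P-g=(Q-Q*k_T)+(R-R*k_T)+(P-g)*k_T+(g*k_T-g).
\]
The second is at most $C\|R\|_\infty\le C\eta(1+\LL)/\sqrt D$. Integration by parts bounds the third by $\Delta\|k_T'\|_1=C\theta\ell/\sqrt D$. The fourth is at most $C\int_{|t|\ge T}e^{-Dt^2/2}dt\le Ce^{-c\ell^2}/\sqrt D$.

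For the first term, let $\psi$ be the centered characteristic function of $\bar\nu$, and let $\bar b$ be the mean of $u$. Let $t$ range over $[-\pi,\pi]$ in the lattice case and over $\R$ otherwise. With $t_*=\min(|t|,1)$, we have
\[
\psi\in L^2,\qquad|\psi|\le e^{-ct_*^2},\qquad|\psi'|\le Ct_*,\qquad|\psi''|\le C .
\]
The function $\chi(t)=\psi(t)^M(1-\hat k(t/T))$ therefore satisfies
\[
|\chi|+N^{-1}|\chi''|\le C(1+Nt_*^2)\,|\psi|^{M-2}\,\mathbf 1_{|t|\ge T}.
\]
The integral of the right side is at most $CN^{-1/2}e^{-c\ell^2}$. Fourier inversion and two integrations by parts, in which the boundary terms cancel by periodicity in the lattice case, give
\[
|(u-u*k_T)(y)|\le\frac{CN^{-1/2}e^{-c\ell^2}}{1+(y-\bar b)^2/N}.
\]
At least half the mass of $u$ lies within $C\sqrt N$ of $\bar b$, and $u*\lambda\le P$. So $\lambda$ gives any interval of length $\sqrt N$ mass at most $C(\sqrt{N/D}+\Delta)$. Summing over such intervals, we get $\|Q-Q*k_T\|_\infty\le C(1+\theta)e^{-c\ell^2}/\sqrt D$.

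Altogether, $\LL\le C(\theta\ell+e^{-c\ell^2}+\eta+\eta\LL)$. The last term can be absorbed, since $\LL<\infty$ by part (b) and $\eta\to0$. We may assume $c\le\log2$, and we conclude by choosing $\ell^2=\min\{N,\,c^{-1}\log(2+1/\theta)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By linearity we may take $f$ as in part (c). Let $Y$ have the limit law, and let $\chi_\delta$ be a continuous probability density supported in the ball of radius $\delta$. Put $\rho_\delta(z)=\EE\chi_\delta(Y-z)$ and $z_n(y)=(y-a_n)/\sqrt N$. The measure $N^{-q/2}\chi_\delta((y'-y)/\sqrt N)\,m_G(dy')$ has mass $1+o(1)$, and the integral of $p_n$ against it is
\[
\EE_n\int f(v)\,\chi_\delta\Big(\frac{U_n-v-y}{\sqrt N}\Big)m_G(dv)=\rho_\delta(z_n(y))+o(1).
\]
The error is uniform in $y$, because the translates of $\chi_\delta$ are uniformly bounded and equicontinuous.

Part (c) with $\eps=1$ now shows that $p_n$ is uniformly bounded. Applying part (c) in both directions, we obtain for every $\eps\in(0,1)$ and all sufficiently small $\delta$
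\[
\limsup_n\,\sup_{y\in G}|p_n(y)-\rho_\delta(z_n(y))|\le C\eps .
\]
The points $z_n(y)$ are $O(N^{-1/2})$-dense in $\R^q$, and each $\rho_\delta$ is bounded and continuous. So $\rho_\delta$ is uniformly Cauchy as $\delta\to0$. Its limit $\rho$ is the density of $Y$, and the theorem follows.
\end{proof}

\section{Proof of Lemma \ref{key}, part (a)}

The main step concerns Ising spins. We identify a function $f$ on $\{-1,1\}^L$ with its multilinear extension to $\R^L$. Let $\|f\|$ be the maximum of $|f|$ on $\{-1,1\}^L$, which is also its maximum on $[-1,1]^L$.

\begin{proposition}\label{gin}
Let $H$ have degree at most $p$, with $\|H\|\le JL$. Let $P(k)$ be the probability of having exactly $k$ plus spins under $\mu\propto e^{-H}$. There are $\alpha\in(0,1/4)$ and $c,C>0$, depending only on $p$ and $J$, such that for large $L$
\begin{align}
P(k)&\le e^{-cL}&&\text{if }k\notin[2\alpha L,(1-2\alpha)L],\label{tail}\\
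P(k-1)P(k+1)&\ge e^{-C/L}P(k)^2&&\text{if }k\in[\alpha L,(1-\alpha)L].\label{conv}
\end{align}
\end{proposition}

\subsection{Two bounds on polynomials}

Let $f$ be multilinear of degree at most $p$. All norms on the polynomials of degree at most $p$ in one variable are equivalent. Applied to $t\mapsto f(t\tau)$, this gives $|f|\le C\|f\|$ on $[-3,3]^L$. Applied next to $t\mapsto f(\tau+tv)$, it gives for $\partial_v=\sum_xv_x\partial_x$
\begin{equation}\label{markov}
|\partial_vf(\tau)|\le C\|f\|,\qquad\tau\in[-2,2]^L,\ v\in[-1,1]^L .
\end{equation}

For a set $B$ of sites write $\partial_B=\prod_{y\in B}\partial_y$. We collect all the derivatives that involve $x$ in the Euclidean vector
\[
\DD_xf(\tau)=(\partial_Bf(\tau))_{B\ni x},
\]
which does not depend on $\tau_x$. We need the following inequality of Littlewood type:
\begin{equation}\label{little}
\sum_x|\DD_xf(\tau)|\le C\|f\|,\qquad\tau\in\{-1,1\}^L .
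\end{equation}
To prove it, let $\xi$ be uniform on $\{-1,1\}^L$. Taylor's formula and orthogonality give $|\DD_xf(\tau)|^2=\EE|\partial_xf(\tau+\xi)|^2$. For a polynomial $h$ of degree at most $p$, Bonami's inequality $\EE h(\xi)^4\le9^p(\EE h(\xi)^2)^2$ \cite[Chapter 9]{OD} and H\"older's inequality give $(\EE h^2)^{1/2}\le3^p\EE|h|$. So the sum in \eqref{little} is at most $3^p\,\EE\sum_x|\partial_xf(\tau+\xi)|$, and \eqref{markov} applies.

\subsection{Proof of Proposition \ref{gin}}

\noindent\emph{Bounding the tails.}
Let $\mathsf h$ be the binary entropy function. Fix $\tau$ and flip each of its spins independently with probability $t<1/2$. The resulting measure has entropy $L\mathsf h(t)$. By \eqref{markov}, its mean energy is $H((1-2t)\tau)\le H(\tau)+CtL$. The Gibbs variational principle then gives
\[
\log\sum_{\tau'}e^{-H(\tau')}\ge-H(\tau)+L(\mathsf h(t)-Ct).
\]
For small $t$ we have $\mathsf h(t)-Ct=:2c>0$, so $\mu(\tau)\le e^{-2cL}$ for all $\tau$. Choosing $\alpha<1/4$ with $\mathsf h(2\alpha)\le c$ proves \eqref{tail}.

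\medskip\noindent\emph{The weights.}
Let $\tau^x$ denote $\tau$ with the spin at $x$ flipped, and define
\[
u_x(\tau)=\exp\big(\tau_x\,\partial_xH(\tau)-|\DD_xH(\tau)|^2\big),\qquad W_\pm(\tau)=\sum_{x:\,\tau_x=\pm1}u_x(\tau).
\]
Since $H-\tau_x\partial_xH$ does not depend on $\tau_x$, we have
\begin{equation}\label{rev}
\mu(\tau)u_x(\tau)=\mu(\tau^x)u_x(\tau^x).
\end{equation}
We can write $u_x=\Gamma_{\tau_x}(\DD_xH)$, where $\Gamma_\pm(z)=e^{1/4}\exp(-|z\mp\mathbf e/2|^2)$ and $\mathbf e$ is the unit vector of the coordinate $B=\{x\}$. The quantities $\Gamma_\pm$, $|z|^2\Gamma_\pm$, $|\nabla\Gamma_\pm|$ and the operator norm of the Hessian of $\Gamma_\pm$ are bounded independently of the dimension.

Let $\tau$ have $k\in[\alpha L,(1-\alpha)L]$ plus spins. By \eqref{little}, all but $\alpha L/2$ sites satisfy $|\DD_xH(\tau)|\le C$. Therefore
\begin{equation}\label{low}
W_\pm(\tau)\ge cL .
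\end{equation}

\medskip\noindent\emph{Bounding the effect of one flip.}
We claim that
\begin{equation}\label{flip}
\sum_{x:\,\tau_x=-1}u_x(\tau)\big(W_+(\tau^x)-W_+(\tau)\big)\le CL .
\end{equation}
Put $v_x=u_x(\tau)\mathbf 1_{\tau_x=-1}$, and regard $v$ as a fixed bounded vector. The new terms $u_x(\tau^x)$ in $W_+(\tau^x)$ contribute at most $CL$. If $\tau_x=-1$ and $\tau_y=1$, multilinearity gives $\DD_yH(\tau^x)=\DD_yH(\tau)+2\DD_y\partial_xH(\tau)$. Hence
\[
u_y(\tau^x)-u_y(\tau)\le2\big\langle\nabla\Gamma_+(\DD_yH),\DD_y\partial_xH\big\rangle+C|\DD_y\partial_xH|^2,
\]
where the right side is evaluated at $\tau$. Multiply by $v_x$ and sum over $x$ and $y$. In the linear term we sum over $x$ \emph{before} taking absolute values. By \eqref{little} and \eqref{markov}, the result is at most
\[
C\sum_y|\DD_y\partial_vH(\tau)|\le C\|\partial_vH\|\le CL .
\]
For the quadratic term, observe that
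\[
\sum_y|\DD_y\partial_xH|^2=\sum_{B\not\ni x}|B|\,(\partial_B\partial_xH)^2\le p\,|\DD_xH|^2 .
\]
Since $u_x|\DD_xH|^2\le C$, this term also contributes at most $CL$. This proves \eqref{flip}.

\medskip\noindent\emph{Conclusion.}
Let $\Omega_k$ be the set of configurations with $k$ plus spins. By \eqref{rev},
\[
P(k+1)=\sum_{\tau'\in\Omega_{k+1}}\mu(\tau')\sum_{x:\,\tau'_x=1}\frac{u_x(\tau')}{W_+(\tau')}
=\sum_{\tau\in\Omega_k}\mu(\tau)\sum_{x:\,\tau_x=-1}\frac{u_x(\tau)}{W_+(\tau^x)} .
\]
By the Cauchy--Schwarz inequality, \eqref{flip} and \eqref{low}, the last inner sum is at least
\[
\frac{W_-^2}{W_-W_++CL}\ge e^{-C/L}\frac{W_-}{W_+},
\]
with $W_\pm=W_\pm(\tau)$. Exchanging the two signs gives the corresponding bound for $P(k-1)$. Thus
\[
P(k+1)P(k-1)\ge e^{-2C/L}\Big(\sum_{\Omega_k}\mu\,\frac{W_-}{W_+}\Big)\Big(\sum_{\Omega_k}\mu\,\frac{W_+}{W_-}\Big)\ge e^{-2C/L}P(k)^2 .
\]
This is \eqref{conv}.\qed

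\subsection{Reduction to Ising spins}

Summing the second differences of $\log P$ in \eqref{conv} gives $P(k-m)P(k+m)\ge e^{-Cm^2/L}P(k)^2$ for $k\in[2\alpha L,(1-2\alpha)L]$ and $m\le\alpha L$. By the arithmetic-geometric mean inequality and \eqref{tail}, it follows that for all $k\in\Z$ and $m\le\alpha L$
\begin{equation}\label{ising}
2e^{-Cm^2/L}P(k)\le P(k-m)+P(k+m)+2e^{-cL}.
\end{equation}

Now write $H_n=H'+H''$, with $H'$ extensive and $H''$ summable. By \eqref{sum2}, Lemma \ref{free} applies to $H''$ with $\mu_0\propto e^{-H'}$. For some $\kappa>0$, the function $Q(k)=\PP(S_n=k,\,|F|\ge\kappa N)$ therefore satisfies
\begin{equation}\label{PQ}
(1-C\eta_n)P_n\le Q\le P_n .
\end{equation}

For each $x\in F$, choose uniformly and independently one of the $r(s_x)\in\{1,2\}$ pairs $\{i_x,i_x+1\}\subset I$ that contain $s_x$. Write $s_x=i_x+(1+\tau_x)/2$. Given $F$, the spins outside $F$ and these pairs, $\tau$ is an Ising system on $F$ with Hamiltonian $H'+\sum_{x\in F}\log r(s_x)$. This has degree at most $p$, and its norm is at most $(J+1)|F|/\kappa$ when $|F|\ge\kappa N$. Moreover, $S_n$ is a constant plus the number of plus spins.

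So \eqref{ising} holds for the conditional law of $S_n$, with $L=|F|\in[\kappa N,N]$. Average it over the event $|F|\ge\kappa N$ and use \eqref{PQ}. This proves part (a).

\section{Proof of Lemma \ref{key}, part (b)}

Choose $K_0$ with $\nu(w\le K_0)\ge1/2$. When $w(s_x)\le K_0$ for all $x$, we have $|H_n|\le2K_0JN$. Hence $Z_n\ge e^{-CN}$, and superstability gives
\[
\frac{d\PP_n}{d\nu^{\La_n}}\le\exp\Big(CN-c_0\sum_xw(s_x)\Big).
\]
In particular $D_n\le e^{CN}$. The densities of the measures $\nu^{*N}$ are uniformly bounded. So, for a large constant $K$, the event $\sum_xw(s_x)>KN$ has probability at most $e^{-N}$ and contributes at most $e^{-N}D_n^{-1/2}$ to the density $P_n$. Let $\bar\nu=\nu(\,\cdot\mid w\le2K)$. In the lattice case we take $K$ so large that $\bar\nu$ still has maximal span $1$.

Condition on the set $X=\{x:w(s_x)\le2K\}$ and on the spins outside it. The event
\[
\mathcal G=\Big\{\sum_{x\notin X}w(s_x)\le KN\Big\}
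\]
is determined by these data, and it contains the event $\sum_xw(s_x)\le KN$. On $\mathcal G$ we have $|X|\ge N/2$. The numbers $\bar w_x=\max\{2K,w(s_x)\}$ are also determined by the data, and $\sum_x\bar w_x\le3KN$ on $\mathcal G$.

The conditional law of $s_X$ is proportional to $e^{-H_n}\bar\nu^X$. As a function of $s_X$, the term $\Phi_A$ has oscillation at most $o_A=2J_A|A|^{-1}\sum_{x\in A}\bar w_x$. By \eqref{sum},
\[
\sum_{|A|\ge2}|A|o_A\le6KJN,\qquad\sum_{|A|\ge2}|A|^2o_A\le6K\eta_nN^2,\qquad\sum_{x\in X}o_{\{x\}}\le4KJN .
\]
After grouping the terms according to $A\cap X$, we may therefore apply Lemma \ref{free} on $\mathcal G$, with $\mu_0=\bar\nu^X$. It gives $\kappa>0$ such that $\PP(|F|<\kappa N\mid s)\le C\eta_n$ for every $s\in\mathcal G$.

On $\mathcal G\cap\{|F|\ge\kappa N\}$, which has probability at least $1/2$, the first $M=\lfloor\kappa N\rfloor$ spins in $F$ have law $\bar\nu^{M}$ given all the others. This event thus contributes a term $\bar\nu^{*M}*\lambda_n$ to $P_n$. The event $\mathcal G\cap\{|F|<\kappa N\}$ contributes at most $C\eta_nP_n$, and $\mathcal G^c$ contributes at most $e^{-N}D_n^{-1/2}$. This proves part (b).

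\section{Proof of Lemma \ref{key}, part (c)}

Fix $f$ and $\eps\in(0,1/4)$. In this section constants may depend on both, but not on $\delta$.

\medskip\noindent\emph{Choice of increments.}
Choose increments $v_1,\dots,v_q$ forming a basis of $\R^q$, and put $\VV\jj=\sum_{i\le q}j_iv_i$ for $\jj\in\Z^q$. The function $\bar f(y)=\sum_\jj f(y+\VV\jj)$ is continuous on the compact group $G/\VV\Z^q$, and it has mean $\gamma>0$. For each nontrivial character $\chi$ of this group there is an increment $v$ with $|1+\chi(v)|/2<1$. Approximate $\bar f$ uniformly by a finite combination of characters, and repeat each of the corresponding increments many times. We obtain increments $v_{q+1},\dots,v_m$ such that, for independent fair bits $\xi_i\in\{0,1\}$,
\begin{equation}\label{equi}
\Big|\EE_\xi\,\bar f\Big(y+\sum_{i>q}\xi_iv_i\Big)-\gamma\Big|\le\eps\gamma\qquad\text{for all }y\in G .
\end{equation}

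\medskip\noindent\emph{A counting estimate.}
Call $h:\Z^q\times\{0,1\}^{m-q}\to G$ \emph{$\zeta$-affine} if raising the $i$th coordinate by one always changes $h$ by a vector within $\zeta$ of $v_i$. We claim that there are $\zeta>0$ and $R$ such that, for any such $h$, one can choose points $\jj(y)\in\Z^q$, $y\in G$, with
\begin{gather}
|\jj(y)-\jj(y')|_1\le R(1+|y-y'|),\label{c1}\\
f(h(\jj,\xi)-y)=0\quad\text{if }|\jj-\jj(y)|_1>R,\label{c2}\\
\Big|\sum_\jj\EE_\xi f(h(\jj,\xi)-y)-\gamma\Big|\le2\eps\gamma .\label{c3}
\end{gather}
Indeed, for small $\zeta$,
\begin{equation}\label{bilip}
|h(\jj,0)-h(\jj',0)-\VV(\jj-\jj')|\le\zeta|\jj-\jj'|_1\le\tfrac12|\VV(\jj-\jj')| .
\end{equation}
Let $\jj(y)$ minimize $|h(\jj,0)-y|$, and call the minimum $d_y$. Let $r_0$ be the covering radius of $\VV\Z^q$, and choose $\mathbf i$ with $\VV\mathbf i$ within $r_0$ of $y-h(\jj(y),0)$. Testing the minimum at $\jj(y)+\mathbf i$ gives $d_y\le r_0+(d_y+r_0)/2$, so $d_y\le3r_0$. Together with \eqref{bilip}, this yields \eqref{c1} and \eqref{c2}, with $R$ independent of small $\zeta$.

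For the same reason, \eqref{c2} holds for the affine map
\[
h_0(\jj,\xi)=h(\jj(y),0)+\VV(\jj-\jj(y))+\sum_{i>q}\xi_iv_i .
\]
On the set $|\jj-\jj(y)|_1\le R$ we have $|h-h_0|\le\zeta(R+m)$. So \eqref{c3} follows from \eqref{equi} and the uniform continuity of $f$, once $\zeta$ is small enough.

\medskip\noindent\emph{Reduction to independent bits.}
Choose $r$ with $\sum_{A\ni0,\,A\not\subset\La_r}\|\Psi_A\|_\infty\le\zeta/8$. Pack $\La_n$ with at least $cN$ disjoint translates of $\La_r$, and condition on the remaining spins. Apply Lemma \ref{free} with these cubes as sites and with the product measure as $\mu_0$. This is allowed by \eqref{sum2}, since a set $A$ meets at most $|A|$ cubes. Given $s$, the set $F$ contains at least $\kappa N$ cubes with probability at least $1-C\eta_n$. Given $F$ and the spins outside these cubes, the spins inside them are independent with law $\nu$.

Assign the types $1,\dots,m$ cyclically to the cubes of $F$. Generate the central spin of each by drawing two independent candidates from $\nu$ and selecting one with a fair bit. Call a cube of type $i$ \emph{active} if replacing the first candidate by the second changes $\sum_{A\subset\text{cube}}\Psi_A$ by a vector at distance less than $\zeta/2$ from $v_i$.

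By the choice of $r$, the continuity of $\Psi$ and the full support of $\nu$, a cube is active with probability bounded away from zero. These events are independent of each other and of the bits. Thus, given $|F|\ge\kappa N$, there are at least $M=\lfloor cN\rfloor$ active cubes of each type, except with probability $e^{-cN}$. Raising the bit of an active cube of type $i$ changes $U_n$ by a vector within $\zeta$ of $v_i$, whatever the other spins are.

Keep $M$ active bits of each type $i\le q$ and one active bit $\xi_i$ of each type $i>q$, and condition on everything else. Generate the $M$ bits of type $i\le q$ by ordering them uniformly at random and setting the first $j_i$ of them to $1$, where $j_i$ is an independent Binomial$(M,1/2)$ variable. Given the orderings, $U_n=h(\jj,\xi)$, where $h$ is $\zeta$-affine on $\{0,\dots,M\}^q\times\{0,1\}^{m-q}$. If $\Pi$ is the coordinatewise projection onto $\{0,\dots,M\}^q$, the formula $h(\Pi\jj,\xi)+\VV(\jj-\Pi\jj)$ extends $h$ to a $\zeta$-affine map on the whole domain.

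\medskip\noindent\emph{Conclusion.}
The binomial probability function $\pi$ of $\jj$ has Lipschitz constant at most $CN^{-(q+1)/2}$ on $\Z^q$. By \eqref{c2} and \eqref{c3}, the conditional expectation of $f(U_n-y)$ lies between the two numbers
\[
(1\pm2\eps)\,\gamma\,\pi(\jj(y))\pm CN^{-(q+1)/2}.
\]
If $|y-y'|\le\delta\sqrt N$, then \eqref{c1} gives $|\pi(\jj(y))-\pi(\jj(y'))|\le C(\delta+N^{-1/2})N^{-q/2}$. Averaging over the conditioning, and using $f\ge0$ with Lemma \ref{free}(ii), we obtain
\[
(1-C\eta_n)\,p_n(y)\le\frac{1+2\eps}{1-2\eps}\,p_n(y')+C\delta+o(1)
\]
uniformly in such $y,y'$. Choosing first $\eps$ and then $\delta$ small proves part (c).

\section{Proof of Proposition \ref{sharp}}

Put $\tau_x=2s_x-1$ and $\Sigma_n=\sum_x\tau_x$. A \emph{block} is a set of $\ell$ sites with the Curie--Weiss energy $-\frac2\ell\sum_{\{x,y\}}\tau_x\tau_y$. As $\ell\to\infty$, its mean spin converges in law to $m_*\epsilon$, where $m_*>0$ and $\epsilon$ is a fair sign \cite[Chapter 2]{FV}. Different blocks do not interact.

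\medskip\noindent\emph{Part (i).}
Take $j$ blocks of size $\ell=\lfloor\sqrt{N/j}\rfloor$, and put the external field $K_n/2$ on the other sites. Then $|H_n|\le K_nN$, and the spins outside the blocks have total variance at most $4e^{-K_n}N$. If $j=j_n\to\infty$ slowly enough, we have in $L^2$, with independent fair signs $\epsilon_i$,
\[
\Sigma_n-\EE_n\Sigma_n=m_*\ell\sum_{i\le j}\epsilon_i+o(\ell).
\]
Hence $4D_n/N\to m_*^2$ and $\Delta_n\to0$. With probability tending to one, the left side lies within $o(\ell)$ of $m_*\ell\Z$. So $S_n$ lies in a set of $o(\sqrt N)$ integers with probability bounded away from zero, which rules out $\LL_n\to0$.

\medskip\noindent\emph{Part (ii).}
Take $H_n=(-1)^{S_n}$. Then $P_n(k)=2^{-N}\binom Nk(1-(-1)^k\tanh1)$, and for $N\ge3$ the mean and variance are those of the binomial law. The de Moivre--Laplace theorem gives $\Delta_n\to0$ and $\LL_n\not\to0$.

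\medskip\noindent\emph{Part (iii).}
Take an even number $j$ of blocks of size $\lfloor a\sqrt N/m_*\rfloor$, and leave the other spins free. For fixed $j$ we have $4D_n/N\to v=1+ja^2$, and $\Sigma_n/\sqrt N$ converges to the law with characteristic function $e^{-t^2/2}\cos^j(at)$. Put $\phi(t)=e^{-t^2/2}\cos^j(at)-e^{-vt^2/2}$. Fourier inversion, for the limiting distribution function and for the limiting density at $0$, gives
\[
\limsup_n\theta_n\le\frac{\sqrt v}{4\pi}\int\frac{|\phi(t)|}{|t|}\,dt,\qquad\liminf_n\LL_n\ge\frac{\sqrt v}{2\pi}\Big|\int\phi(t)\,dt\Big| .
\]

Now let $j\to\infty$. For $|at|\le\pi/2$ we have $|\phi(t)|\le Cj(at)^4e^{-(j-1)a^2t^2/2}$, so this interval contributes $o(1)$ to both bounds. Outside it, $\sqrt v\,e^{-vt^2/2}$ is negligible, while $\sqrt v\cos^j(at)\,dt$ converges to a mass $\sqrt{2\pi}$ at each nonzero multiple of $\pi/a$. The two bounds therefore converge, respectively, to
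\[
\frac a{\pi\sqrt{2\pi}}\sum_{i\ge1}\frac{\eps^{i^2}}i<a\eps\qquad\text{and}\qquad\frac2{\sqrt{2\pi}}\sum_{i\ge1}\eps^{i^2}>\frac\eps2 .
\]
Let $j=j_n\to\infty$ slowly enough. Then the stated bounds on $\theta_n$ and $\LL_n$ hold, $D_n\le K_nN$, and $D_n/N\to\infty$. In particular $\Delta_n=\theta_n\sqrt{N/D_n}\to0$.\qed

\medskip
The interactions in these examples depend on $n$, but some restriction on the variance is needed even for a fixed, translation invariant, nearest neighbor ferromagnet. In $\Z^3$, couple only horizontal neighbors, at low temperature, and let the planes be independent, each in the symmetric mixture of its plus and minus phases. The plus phase has magnetization $m_*>0$ and summable covariances \cite[Chapter 5]{FV}. In a cube of side $\ell$ we then have $\Sigma_n=m_*\ell^2\sum_{i\le\ell}\epsilon_i+O(\ell^{3/2})$ in $L^2$. As in part (i), the integral theorem holds and the local one fails.

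\end{document}
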